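\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title{The critical curve for a Nakao-type weakly coupled system of wave and Klein--Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical curve of the system $\Box u+u=|v|^p$, $\Box v=|u|^q$ in three space dimensions. Small, smooth, compactly supported radial data always give global solutions if and only if $pq>1+\sqrt2$ and $q\geq\frac43+\frac1p$. For $p\geq2$ no symmetry is needed, and we also find the critical curve $q=2+\frac1p$ in two dimensions. Below these new curves we obtain the sharp order of the lifespan. No positivity of the Klein--Gordon kernel is used. This also lets us treat the damped Klein--Gordon operator with any mass, and remove the assumption $b^2\geq4m^2$ from a blow-up theorem of Palmieri and Takamura.
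\end{abstract}

\noindent\textbf{Keywords} wave equation, Klein--Gordon equation, critical curve, lifespan, weighted pointwise estimates, dominant mass

\noindent\textbf{AMS Classification (2020)} 35A01, 35B33, 35B44, 35L52, 35L71

\section{Introduction}

This paper concerns the weakly coupled system
\begin{equation}\label{sys}
\begin{cases}
\partial_t^2u-\Delta u+b\partial_tu+m^2u=|v|^p, & x\in\R^n,\ t\in(0,T),\\
\partial_t^2v-\Delta v=|u|^q, & x\in\R^n,\ t\in(0,T),\\
(u,\partial_tu,v,\partial_tv)(0,x)=\eps(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
with $p,q>1$, $b,m\geq0$ and $\eps>0$. The main question is to find the \emph{critical curve}, which separates the pairs $(p,q)$ for which small solutions are global from those for which they can blow up.

For $m=0$ and $n=3$ the answer is known. If $b=0$, the curve is $\max\{p+2+\frac1q,\,q+2+\frac1p\}=pq-1$, see \cite{DGM,AKT}. The case $b>0$ is \emph{Nakao's problem}. After the blow-up results of \cite{Wak,CR,KK} and the existence results of \cite{GK1,Ch2}, Georgiev and Kita \cite{GK2} recently proved that its critical curve is
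\begin{equation}\label{nakao}
\frac{p+1}{pq-1}=\min\Big\{\frac p2,\frac32\Big\}.
\end{equation}

Palmieri and Takamura \cite{PT} brought the mass term into this problem. They studied the variant
\begin{equation}\label{der}
\partial_t^2u-\Delta u+b\partial_tu+m^2u=|\partial_tv|^p,\qquad \partial_t^2v-\Delta v=|\partial_tu|^q
\end{equation}
and, extending \cite{Ch1}, proved blow-up for $\frac1{pq-1}\geq\frac{n-1}2$ when $b>0$ and $b^2\geq4m^2$. They note that their iteration fails for \emph{dominant mass}, $b^2<4m^2$, because the kernel oscillates. The extreme case is the Klein--Gordon operator, $b=0<m$. Global existence for wave--Klein--Gordon systems with smooth nonlinearities has a large literature (for example \cite{Geo,Kat,LM,DW,Ma}), but we know of no determination of a critical curve for such a system.

Our main result gives the critical curve of \eqref{sys} in this extreme case. Its shape can be predicted as follows. On a slowly varying source, $(\Box+1)^{-1}$ acts almost as the identity. So $u$ should be the sum of $|v|^p$ and a free Klein--Gordon wave of size $\eps t^{-n/2}$, and
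\[
\Box v\approx|v|^{pq}+\eps^qt^{-nq/2}.
\]
For $n=3$ the first term leads to John's condition $pq>1+\sqrt2$ \cite{John,Sch}. The second forces $v\approx\eps^qt^{2-nq/2}$. This stays below the self-similar size $t^{-2/(pq-1)}$ exactly when $q\geq\frac4n+\frac1p$.

There are two obstacles to a proof. First, the approximation $u\approx|v|^p$ is a normal form in the sense of \cite{Sha}. It costs two derivatives of $|v|^p$, while $p$ may be close to $1$. For radial solutions we observe that $|x|v$ is monotone along outgoing rays. The singular term is then an exact derivative of fixed sign, and we can close estimates with John's weights for all $p>1$.

Second, blow-up requires the Klein--Gordon wave to survive until $v$ is large, and there is no comparison principle. We choose data whose Klein--Gordon wave travels close to the light cone. There the solution remains perturbative long enough to violate an integral bound that every long-lived solution satisfies. That bound comes from the test function method \cite{Zha}. Lower bounds are compared with test function bounds in \cite{GK2} as well, where the kernels are positive.

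The results are stated in Section \ref{S2}, and Section \ref{S3} collects representation formulas. Section \ref{S4} treats the radial problem and Section \ref{S5} general data. Section \ref{S6} deals with damping and with \eqref{der}.

\section{Main results}\label{S2}

The data in \eqref{sys} are real, smooth and supported in a ball $B_R$. For $n\in\{2,3\}$, $T(\eps)$ denotes the lifespan of the unique continuous solution of the corresponding integral equations (see Section \ref{S3}). If $b=0<m$, a rescaling gives $m=1$. We set
\begin{equation}
P=pq,\qquad \kappa=\frac2{pq-1},\qquad k=\frac{n-1}2,\qquad \Gamma=p\kappa-\frac n2 ,
\end{equation}
so that $\Gamma>0$ if and only if $q<\frac4n+\frac1p$. Upper bounds for the lifespan will be proved for the data
\begin{equation}\label{data}
u_0=v_0=v_1=0,\qquad u_1(x)=\psi(\lambda x),
\end{equation}
where $\psi\in C_0^\infty(B_1)$ is any nonzero radial function and $\lambda$ is large but independent of $\eps$.

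\begin{theorem}\label{T1}
Let $n=3$, $b=0$, $m=1$ and $p,q>1$.
\begin{enumerate}
\item[(i)] If $pq>1+\sqrt2$ and $q\geq\frac43+\frac1p$, then $T(\eps)=\infty$ for all radial data and small $\eps$.
\item[(ii)] If $pq\leq1+\sqrt2$, then $T(\eps)<\infty$ for all nonzero data, radial or not, and all $\eps>0$.
\item[(iii)] If $p>\frac{3\sqrt2}4$ and $q<\frac43+\frac1p$, then $T(\eps)\geq c\eps^{-1/\Gamma}$ for all radial data and small $\eps$. For the data \eqref{data} with $\lambda$ large enough, also $T(\eps)\leq C\eps^{-1/\Gamma}$ for small $\eps$. Here we require $\int\psi=0$ if $q<\frac43$.
\end{enumerate}
\end{theorem}

These cases cover all $p,q>1$, since $1+\sqrt2<pq<1+\frac{4p}3$ implies $p>\frac{3\sqrt2}4$.

\begin{theorem}\label{T2}
Let $n\in\{2,3\}$, $b=0$, $m=1$, $p\geq2$ and $q>1$. No symmetry of the data is assumed.
\begin{enumerate}
\item[(i)] If $q\geq\frac4n+\frac1p$ and $(n,p,q)\neq(2,2,\frac52)$, then $T(\eps)=\infty$ for small $\eps$.
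\item[(ii)] If $q<\frac4n+\frac1p$, then $T(\eps)\geq c\eps^{-1/\Gamma}$ for small $\eps$. For the data \eqref{data} with $\lambda$ large enough, also $T(\eps)\leq C\eps^{-1/\Gamma}$ for small $\eps$.
\end{enumerate}
\end{theorem}

Damping removes the free Klein--Gordon wave, and with it the new branch of the curve.

\begin{theorem}\label{T3}
Let $n=3$ and $b,m>0$. If $pq>1+\sqrt2$, then $T(\eps)=\infty$ for all data and small $\eps$. If $pq\leq1+\sqrt2$, then $T(\eps)<\infty$ for all nonzero data.
\end{theorem}

The last result settles the case left open in \cite{PT}.

\begin{theorem}\label{T4}
Let $n\geq1$, $b,m\geq0$ and $\Gamma_0=\frac1{pq-1}-\frac{n-1}2\geq0$. Let $u,v\in C([0,T);H^1)\cap C^1([0,T);L^2)$ solve \eqref{der} with data $\eps(u_0,u_1,v_0,v_1)$, where $v_0,v_1\geq0$ and $v_1\not\equiv0$. Assume that $u,v$ are supported in $\{|x|\leq t+R\}$ and that the nonlinear terms belong to $L^1_{\mathrm{loc}}([0,T)\times\R^n)$. Then, for small $\eps$,
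\[
T\leq C\eps^{-1/\Gamma_0}\quad\text{if }\Gamma_0>0,\qquad T\leq\exp\big(C\eps^{-(pq-1)}\big)\quad\text{if }\Gamma_0=0 .
\]
\end{theorem}

\begin{remark}
In Theorem \ref{T1} the branch $q=\frac43+\frac1p$, $p>\frac{3\sqrt2}4$, belongs to the existence region, whereas \eqref{nakao} belongs to the blow-up region. Global existence on a critical curve also occurs for the wave system in \cite{HY}. The branch crosses \eqref{nakao} at $p=(3+\sqrt{33})/4$. Thus mass stabilizes the system better than friction for smaller $p$, and worse for larger $p$.
\end{remark}

\begin{remark}
For $b=0$ we do not treat nonradial existence when $p<2$, or the point $(n,p,q)=(2,2,\frac52)$. Outside the range of Theorem \ref{T1}(ii), we do not claim that all nonzero data blow up when $\Gamma>0$.
\end{remark}

\section{Integral representation formulas}\label{S3}

For $n=3$ the fundamental solution of the operator acting on $u$ is
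\begin{equation}\label{fund}
\e^{-bt/2}\bigg(\frac{\delta(t-|x|)}{4\pi|x|}-\frac{\tilde m\,\mathrm J_1(\tilde m\sqrt{t^2-|x|^2})}{4\pi\sqrt{t^2-|x|^2}}\mathbf 1_{|x|<t}\bigg),\qquad \tilde m^2=m^2-\frac{b^2}4 ,
\end{equation}
and the case $n=2$ follows by descent. At each time this is a finite measure. The contraction principle therefore gives a unique maximal continuous solution of \eqref{sys}. It is supported in $\{|x|\leq t+R\}$ and is radial if the data are. If $T(\eps)<\infty$, then $u$ is unbounded.

We write $u^\lin,v^\lin$ for the solutions of the homogeneous equations with the same data. We use the coordinates
\[
r=|x|,\qquad \tau=t+2R+r,\qquad \sigma=t+2R-r,\qquad \rho=\sqrt{\tau\sigma},\qquad (t+2R,x)=\rho y .
\]
Here $y=(y_0,y')$ lies on the unit hyperboloid $\HH^n$, and $\tau/\sigma=(y_0+|y'|)^2$. Solutions and sources vanish for $\sigma\leq R$. Sources are extended by zero to $t<0$.

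\begin{lemma}\label{Lrep}
Let $n=3$ and let $g$ be radial. Set $j(X)=\mathrm J_0(\sqrt X)$ and $K_{\tau_0,\sigma_0}(\tau',\sigma')=j((\tau_0-\tau')(\sigma_0-\sigma'))$. The solutions of $\Box v=g$ and $\Box z+z=g$ with zero data are given by
\begin{align}
rv&=\frac14\int_\sigma^\tau\!\!\int_0^\sigma r'g\dd\sigma'\dd\tau',\label{repW}\\
rz&=\frac14\iint_{\tau'<\tau,\ \sigma'<\sigma}K_{\tau,\sigma}\,r'g\dd\sigma'\dd\tau'-\frac14\iint_{\tau'<\sigma}K_{\sigma,\tau}\,r'g\dd\sigma'\dd\tau',\label{repK}
\end{align}
where the integrals are restricted to $r'=(\tau'-\sigma')/2>0$. Moreover,
\begin{equation}\label{bessel}
K=-4\partial_{\tau'}\partial_{\sigma'}K,\qquad |j^{(i)}(X)|\lesssim(1+X)^{-1/4-i/2}\quad(X\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Bessel's equation and the decay of the Bessel functions give \eqref{bessel}. Hence $K$ is the Riemann function of $\partial_t^2-\partial_r^2+1=4\partial_\tau\partial_\sigma+1$. Extend $rv$, $rz$ and $rg$ as odd functions of $r$ and apply Riemann's formula.
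\end{proof}

\begin{lemma}\label{Lfree}
Let $b=0$ and $m=1$. Then $|u^\lin|\lesssim\eps(1+t)^{-n/2}$. If $u_0=0$ and $u_1$ is radial, then for $\rho\geq1$ and every $l$,
\begin{equation}\label{asym}
\rho^{n/2}u^\lin=\eps(2\pi)^{-n/2}\,\hat u_1(y')\sin\big(\rho-2Ry_0+\tfrac{n\pi}4\big)+O(\eps\rho^{-1}y_0^{-l}).
\end{equation}
The remainder estimate also holds for covariant derivatives on $\HH^n$.
\end{lemma}

\begin{proof}
This is classical, see \cite[Section 7.2]{Hor}. For $u_0=0$ the Fourier representation reads
\[
u^\lin=\eps(2\pi)^{-n}\operatorname{Im}\int_{\HH^n}\e^{i\rho\cosh\operatorname{dist}(y,w)}\,\e^{-2iRw_0}\hat u_1(w')\dd w .
\]
One uses stationary phase near $w=y$ and integration by parts elsewhere.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Elimination of the Klein--Gordon component}

\begin{lemma}\label{Ltest}
Let $b=0$, $m=1$, $S\geq\max\{1,R\}$ and $T(\eps)>5S$. Then
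\[
\int_S^{4S}\!\!\int_{\R^n}|u|^q\dd x\dd t\leq C(n,p,q)\,S^{n-1-\kappa}.
\]
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(0,5)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[1,4]$. Put $\varphi=\eta(t/S)^l$, where $(l-2)\min\{p,q\}\geq l$. Let $I=S^{-n-1}\iint|u|^q\varphi$ and $I'=S^{-n-1}\iint|v|^p\varphi$. Testing the equations with $\varphi$ and using H\"older's inequality on the support, we get $I\lesssim S^{-2}I'^{1/p}$ and $I'\lesssim I^{1/q}$. Hence $I\lesssim S^{-2-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The argument is valid for all $b,m\geq0$. Suppose that the solution is global. Let $\varphi=\eta^l$, with $l$ as above, where $0\leq\eta\in C_0^\infty((0,1)\times B_1)$ is nonzero and radial in space. Put $\tilde w(t,x)=\iint w(t+t',x+x')\varphi(t',x')\dd x'\dd t'$. The first equation and H\"older's inequality give
\[
|\tilde v|^p\lesssim\widetilde{|v|^p}\lesssim\iint|u(t+t',x+x')|\,\eta^{l-2}\dd x'\dd t'\lesssim\big(\widetilde{|u|^q}\big)^{1/q}.
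\]
Thus $\Box\tilde v=\widetilde{|u|^q}\geq c|\tilde v|^P$. The rest is the scalar argument of \cite{John,Sch,Zho}.

Let $V$ and $G$ be $r$ times the spherical means of $\tilde v$ and $\widetilde{|u|^q}$. Then $G\geq cr^{1-P}|V|^P$. By Huygens' principle there is $\sigma_*$ such that $V=\frac14\int_\sigma^\tau\int_{-\infty}^\sigma G$ for $\sigma\geq\sigma_*$. In that region $V$ is nonnegative and nondecreasing in $\tau$. If it vanished there identically, then $u$, and hence $v$, would vanish for large $t$. Backward uniqueness would then force the data to be zero.

So $V\geq c$ on a half-strip $\{\sigma_1\leq\sigma\leq\sigma_2,\ \tau\geq\tau_1\}$. Integrating over it gives $h(\sigma):=\sigma^{P-2}V(3\sigma,\sigma)\geq c$ for $\sigma\geq\sigma_3$, with $\sigma_3$ large. Next integrate over $\sigma_3\leq\sigma'\leq\sigma$, $\max\{3\sigma',\sigma\}\leq\tau'\leq3\sigma$, and use $P(2-P)\geq-1$. With a smaller $c$ we obtain
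\[
h(\sigma)\geq Y:=c+\frac c\sigma\int_{\sigma_3}^\sigma(\sigma-\sigma')h(\sigma')^P\frac{\dd\sigma'}{\sigma'} .
\]
In the variable $s=\log\sigma$ this yields $Y''+Y'\geq cY^P$. Testing as in Lemma \ref{Ltest} on $s\approx S$ gives $\int_S^{4S}Y^P\dd s\lesssim S^{-1/(P-1)}$ for large $S$. This contradicts $Y\geq c$.
\end{proof}

\subsection{Weighted estimates for the wave equation}

In the rest of this section all functions are radial, and we take $R\geq1$. Fix $\alpha$ with
\begin{equation}\label{alpha}
\alpha<\sqrt2,\qquad \sqrt2\leq\beta:=p\alpha\leq\tfrac32,
\end{equation}
and set $q_0=(\alpha+2)/\beta$, so that $\frac43<q_0<1+\sqrt2$. Let $\nu=(\alpha-1)_++2\gamma$ and $\mu=p\nu$, where $\gamma>0$ is so small that
\begin{equation}\label{par}
\mu<\tfrac12,\qquad \mu q_0<1,\qquad \mu<\tfrac5{16}(1+\nu-\gamma).
\end{equation}
To see that this is possible, it suffices to check \eqref{par} for $\gamma=0$ and $\alpha>1$. Then $\mu=\beta-p<\frac12$ and $\mu q_0=(\alpha-1)(\alpha+2)/\alpha<1$. Also $16\mu\leq24(\alpha-1)/\alpha<5\alpha$, because $\alpha<\sqrt2$.

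Put $\mu_0=\max\{\mu,\frac{13}{32}\}$ and note that $\mu_0q_0<1$ and $\frac9{11}q_0<2$. For a parameter $\bar\mu\geq\mu_0$ we define the weights
\[
\Theta=\tau^{-\alpha}\Big(\frac\tau\sigma\Big)^\nu,\qquad \omega=\tau^{-\beta}\Big(\frac\tau\sigma\Big)^{\bar\mu}\Big(\frac\tau r\Big)^{9/11}.
\]

Let $D$ be a region that contains the backward light cone of each of its points. We say that $v$ has \emph{size $M$ in $D$} if $|v|\leq M\Theta$ in $D$ and if, in $D\cap\{\tau\geq3R\}$, the function $V=rv$ has continuous derivatives $V_\sigma,V_\tau,V_{\sigma\tau}$ with
\begin{equation}\label{size}
|V_\sigma|\leq M\Theta\,\frac\tau\sigma,\qquad 0\leq V_\tau\leq M\tau^{-\alpha}\Big(\frac\tau\sigma\Big)^\gamma,\qquad V_{\sigma\tau}\geq0 .
\end{equation}
For $\tau\geq3R$, $rv^\lin$ is a function of $\sigma$ alone, supported in $[R,3R]$. Hence $v^\lin$ has size $C\eps$.

\begin{lemma}\label{Lwave}
Let $0\leq a_1<1$ and $0\leq a_2<2$. Suppose that $0\leq g\leq\tau^{-\alpha-2}(\tau/\sigma)^{a_1}(\tau/r)^{a_2}$ in $D$. Then the solution of $\Box v=g$ with zero data satisfies in $D$
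\[
V_{\sigma\tau}\geq0,\qquad 0\leq V_\tau\lesssim\tau^{-\alpha},\qquad |v|+\frac\sigma\tau|V_\sigma|\lesssim\Big(\frac\sigma\tau\Big)^\gamma\Theta .
\]
In other words, $v$ has size $C$, with a spare factor $(\sigma/\tau)^\gamma$ in every bound.
\end{lemma}

\begin{proof}
By \eqref{repW}, $4V_{\sigma\tau}=rg$ and $0\leq V_\tau\lesssim\tau^{-\alpha}\int_0^1w^{-a_1}(1-w)^{1-a_2}\dd w$. Therefore $0\leq V\lesssim\int_\sigma^\tau\tau'^{-\alpha}\dd\tau'$, and
\[
|V_\sigma|\leq V_\tau(\sigma,\sigma)+\frac14\int_\sigma^\tau(rg)(\tau',\sigma)\dd\tau'\lesssim\sigma^{-\alpha}+\frac1\sigma\int_\sigma^\tau\tau'^{-\alpha}\dd\tau' .
\]
The bounds follow because $\nu-\gamma>(\alpha-1)_+$.
\end{proof}

\subsection{Weighted estimates for the Klein--Gordon equation}

\begin{proposition}\label{PKG}
If $v$ has size $M$ in $D$, then the solution of $\Box z+z=|v|^p$ with zero data satisfies
\[
|z|\leq CM^p\min\{1,\omega\}\quad\text{in }D,
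\]
with $C$ independent of $D$.
\end{proposition}

\begin{proof}
We may assume that $M=1$ and $\bar\mu=\mu_0$. For bounded $\tau$ the claim follows from \eqref{fund}, so let $\tau$ be large.

\smallskip
\emph{Step 1: decomposition of the source.}
Put $f(V)=|V|^p$, so that $r'|v|^p=r'^{1-p}f(V)$. Smooth dyadic partitions of unity in $\tau'$, $\sigma'$ and $r'$ split this function into pieces $F_Q=\chi_Qr'^{1-p}f(V)$. On the block $Q$ we have
\[
\tau'\approx N,\quad\sigma'\approx S,\quad r'\approx\delta,\qquad S\gtrsim1,\quad\max\{S,\delta\}\approx N .
\]
The sections of $Q$ have length $O(\delta)$ in $\tau'$ and $O(S\delta/N)$ in $\sigma'$. Derivatives of $\chi_Q$ cost the inverses of these lengths.

By \eqref{repK} and \eqref{bessel}, the blocks with $N\lesssim R$ together contribute $O((\tau\sigma)^{-1/4}/r)$ to $z$. If $r\leq\tau/4$, they contribute $O(\tau^{-3/2})$ by \eqref{fund}. Both bounds are acceptable, so we may assume that $Q\subset\{\tau'\geq3R\}$.

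Let $B=N^{-\beta}(N/S)^\mu$, which is the size of $\Theta^p$ on $Q$. Write $\Phi=\partial_{\tau'}F_Q=\Phi_1+\Phi_2$, where
\[
\Phi_1=\partial_{\tau'}(\chi_Qr'^{1-p})f(V),\qquad \Phi_2=\chi_Qr'^{1-p}f'(V)V_\tau .
\]
From \eqref{size} and $|V|\lesssim\delta\Theta$ we get, for every $\sigma'$,
\begin{equation}\label{Phi12}
|\Phi_1|+\int|\partial_{\tau'}\Phi_1|\dd\tau'\lesssim B,\qquad |\Phi_2|\lesssim B\,(S/N)^{\nu-\gamma}.
\end{equation}
The key bound is
\begin{equation}\label{key}
\int|\partial_{\sigma'}\Phi|\dd\tau'\lesssim BN/S .
\end{equation}
The terms of $\partial_{\sigma'}\Phi$ in which $\chi_Qr'^{1-p}$ is differentiated are $O(BN/(S\delta))$, so they satisfy \eqref{key}. What remains is
\[
\chi_Qr'^{1-p}\big(f'(V)V_{\sigma\tau}+f''(V)V_\tau V_\sigma\big).
\]
Both $V_{\sigma\tau}=\partial_{\tau'}V_\sigma$ and $f''(V)V_\tau=\partial_{\tau'}f'(V)$ are \emph{nonnegative}. Their integrals over a section are therefore $O(\Theta N/S)$ and $O((\delta\Theta)^{p-1})$, respectively. This proves \eqref{key}. For $p<2$ we carry out the whole proof with the convex function $(V^2+\eta^2)^{p/2}-\eta^p$ in place of $f$. All bounds are uniform in $\eta$, and we let $\eta\to0$ at the end.

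\smallskip
\emph{Step 2: a single kernel.}
Let $K=K_{\tau_0,\sigma_0}$, where $(\tau_0,\sigma_0)$ is $(\tau,\sigma)$ or $(\sigma,\tau)$. Put $\xi=\tau_0-\tau'$ and $\zeta=\sigma_0-\sigma'$. Since $\partial_{\sigma'}K=0$ for $\xi=0$, \eqref{bessel} gives
\[
\frac14\iint KF_Q=\iint\partial_{\sigma'}K\,\Phi,\qquad |K|\lesssim(\xi\zeta)^{-1/4},\qquad|\partial_{\sigma'}K|\lesssim\xi^{1/4}\zeta^{-3/4}.
\]
We split the range of $\tau'$ into intervals $J$ on which $\xi\approx A$. We use a single interval if $Q\subset\{\tau'\leq\tau_0/2\}$, and dyadic values of $A$ otherwise. In both cases $|J|\lesssim AN/\tau_0$. Let $I_J$ be the corresponding part of $\iint\partial_{\sigma'}K\,\Phi$.

The integral of $\zeta^{-3/4}$ over a $\sigma'$-section of $Q$ is $O(S\sigma_0^{-3/4}(\delta/N)^{1/4})$. Estimating directly, we find
\begin{equation}\label{direct}
|I_J|\lesssim BN(A\sigma_0)^{-1/4}\Lambda,\qquad \Lambda=\frac{A^{3/2}S}{\tau_0\,\sigma_0^{1/2}}\Big(\frac\delta N\Big)^{1/4}.
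\end{equation}
Integrating by parts in $\sigma'$ and using \eqref{key}, we find instead
\begin{equation}\label{parts}
|I_J|\lesssim BN(A\sigma_0)^{-1/4}+\Big|\int_J\Phi(\tau',\sigma_0)\dd\tau'\Big| .
\end{equation}
The boundary term vanishes if $(\tau_0,\sigma_0)=(\sigma,\tau)$. It also vanishes if $J$ covers the whole block, since $\Phi=\partial_{\tau'}F_Q$. The remaining boundary terms have $N\approx\tau$, $S\approx\sigma$ and $\sigma<\tau'<\tau$. Their sum is $O(r\Theta^p(\tau,\sigma))$, which is acceptable.

We now use $\min\{1,\Lambda\}\leq\Lambda^{5/16}$. The resulting power of $A$ is $\frac7{32}>0$. Since $\mu<\frac12$ and $\beta\leq\frac32$,
\[
\sum_{Q:\,N\lesssim\tau}BNS^{5/16}(\delta/N)^{5/64}\lesssim\tau^{3/2-\beta}.
\]
Hence, apart from the boundary terms, the zone $\{\xi<H\}$ contributes to $rz$ at most
\begin{equation}\label{near}
C\tau^{3/2-\beta}\tau_0^{-3/32}\sigma_0^{-13/32}\Big(\frac H{\tau_0}\Big)^{7/32}\leq C\tau^{1-\beta}\Big(\frac\tau\sigma\Big)^{13/32}\Big(\frac H{\tau_0}\Big)^{7/32}.
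\end{equation}
With $H=\tau_0$, this proves the proposition for $r\geq\tau/16$.

\smallskip
\emph{Step 3: near the axis.}
Let $h=2r\leq\tau/8$, so that $\sigma\approx\tau$. We must prove
\begin{equation}\label{goal}
|rz|\lesssim\min\big\{\tau^{1-\beta}(h/\tau)^{2/11},\ h\big\}.
\end{equation}
In the zone $\tau'>\sigma-h$ we estimate the two kernels separately. Inequality \eqref{near} with $H\leq2h$ gives the first bound, and also the second if $h\geq1$. If $h\leq1$, summing \eqref{direct} gives $O(h^{5/4}\tau^{1/4-\beta})=O(h)$.

In the remaining zone put $\xi=\sigma-\tau'\geq h$ and $\zeta=\sigma-\sigma'\geq\xi$. The kernel is
\[
E=K_{\tau,\sigma}-K_{\sigma,\tau}=j(X)-j(Y),\qquad X=(\xi+h)\zeta,\quad Y=\xi(\zeta+h).
\]
Here $X\approx Y\approx\xi\zeta$ and $X-Y=2hr'$. We claim that
\begin{equation}\label{diff}
|\partial_{\sigma'}^iE|\lesssim\Big(\frac\xi\zeta\Big)^{i/2}(\xi\zeta)^{-1/4}\min\Big\{1,\frac{h\tau'}{\sqrt{\xi\tau}}\Big\},\qquad i=0,1,2.
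\end{equation}
Indeed, $(-1)^i\partial_{\sigma'}^iE=(\xi+h)^ij^{(i)}(X)-\xi^ij^{(i)}(Y)$. By \eqref{bessel} and the mean value theorem, \eqref{diff} holds with the minimum replaced either by $1$ or by
\[
\frac{hr'}{\sqrt{\xi\zeta}}+\frac h\xi\min\{1,\sqrt{\xi\zeta}\}.
\]
Both terms are $O(h\tau'/\sqrt{\xi\tau})$. For the first, use $2r'\leq\min\{\zeta,\tau'\}\lesssim\zeta\tau'/\tau$. For the second, distinguish $\tau'\leq\sigma/2$, where $\xi\approx\tau$, from $\tau'>\sigma/2$.

Consequently, for any $\vartheta\in[0,1]$, the bounds \eqref{direct} and \eqref{parts} hold for $E$ with the extra factor $W=(hN/\sqrt{A\tau})^\vartheta$. There are no boundary terms now.

We can gain the further factor $(S/N)^{\nu-\gamma}$ in \eqref{direct}, at the cost of a harmless error. This needs proof only for $S\ll N$, where $\delta\approx N$ and $\zeta\approx\tau$. For $\Phi_2$ the gain is given by \eqref{Phi12}. For $\Phi_1$ we write $\partial_{\sigma'}E=-4\partial_{\tau'}\partial_{\sigma'}^2E$ and integrate by parts over $J$. By \eqref{Phi12} and \eqref{diff}, the result is $O(BSA^{3/4}\tau^{-5/4}W)$. Thus, for $0\leq\ell\leq1$,
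\[
|I_J|\lesssim BN(A\tau)^{-1/4}W\bigg[\Big(\frac A\tau\Big)^{3/2}N\Big(\frac SN\Big)^{1+\nu-\gamma}\Big(\frac\delta N\Big)^{1/4}\bigg]^\ell+\mathbf 1_{S\ll N}\,BSA^{3/4}\tau^{-5/4}W .
\]
Suppose that $\ell\geq\frac5{16}$ and $3\ell>\frac12+\vartheta$. By \eqref{par}, the powers of $A$, $S$ and $\delta$ that occur are all positive. Summing over $A\lesssim\tau$ and $S,\delta\lesssim N$, we bound the contribution of this zone by
\[
C\tau^{-1/2}(h/\tau)^\vartheta\sum_{1\lesssim N\lesssim\tau}N^{1-\beta+\ell+\vartheta}.
\]
For $(\ell,\vartheta)=(\frac5{16},\frac2{11})$ we have $\ell+\vartheta<\frac12$, which gives the first bound in \eqref{goal}. For $(\ell,\vartheta)=(\frac34,1)$ we get $Ch\tau^{5/4-\beta}\leq Ch$, which is the second.
\end{proof}

\subsection{Global existence}

Under the assumptions of Theorem \ref{T1}(i) we have $\kappa<\sqrt2$ and $p\kappa\leq\frac32$. So $\alpha=\max\{\kappa,\sqrt2/p\}$ satisfies \eqref{alpha}, and $q_0\leq q$. Take $\bar\mu=\mu_0$. Lemma \ref{Lfree} gives $|u^\lin|\lesssim\eps\min\{1,\omega\}$. Suppose that
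\begin{equation}\label{boot}
|u-u^\lin|\leq\eps\min\{1,\omega\}
\end{equation}
for $t\leq T$. For small $\eps$ we then have $|u|^q\leq|u|^{q_0}\lesssim\eps^{q_0}\omega^{q_0}$. By Lemma \ref{Lwave}, $v$ has size $C\eps$. Proposition \ref{PKG} now gives \eqref{boot} with $C\eps^p$ in place of $\eps$. By continuity, \eqref{boot} holds throughout the lifespan. Hence $u$ is bounded and $T(\eps)=\infty$. \qed

\subsection{Subcritical case}

We prove Theorem \ref{T1}(iii). Take $\alpha=\frac3{2p}$. Then $\beta=\frac32$ and $q_0=\frac43+\frac1p>q$. Put $d=\frac32(q_0-q)$, so that $pd=(P-1)\Gamma$. Choose $\gamma\leq d$ so small that \eqref{par} holds and $\bar\mu:=(1-\gamma/2)/q\geq\mu_0$. Then $\tau^{-d}\omega^q$ is a majorant of the type allowed in Lemma \ref{Lwave}.

\smallskip
\emph{Lower bound.} If \eqref{boot} holds for $t\leq T$, then $v$ has size $C(\eps+\eps^qT^d)$. Proposition \ref{PKG} improves \eqref{boot} as long as $\eps^{P-1}T^{pd}$ is small. Thus $T(\eps)\geq c\eps^{-1/\Gamma}$.

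\smallskip
\emph{Upper bound.} Take $R=1$. Constants are independent of $\lambda$ unless they carry it as a subscript. After multiplying $\eps$ by a constant, we may assume that $\hat u_1(y')=\lambda^{2\bar\mu-3/2}\hat\psi(y'/\lambda)$. Then $|\hat u_1(y')|\leq Cy_0^{2\bar\mu-3/2}$. Indeed, the exponent is less than $\frac12$, and it can be positive only if $q<\frac43$, in which case $\hat\psi(0)=0$. Since $\tau^{-3/2}(\tau/\sigma)^{\bar\mu}\approx\rho^{-3/2}y_0^{2\bar\mu-3/2}$, Lemma \ref{Lfree} yields
\begin{equation}\label{linb}
|u^\lin|\leq C\eps\omega\quad\text{for }\tau\geq\tau_\lambda,\qquad |u^\lin|\leq C_\lambda\eps\omega\quad\text{everywhere}.
\end{equation}

Fix $0<c_1<c_2\leq\frac32c_1$ such that $\hat\psi$ has no zero on the annulus $\{c_1\leq|\cdot|\leq c_2\}$, and set
\begin{equation}\label{Om}
\Omega=\{y\in\HH^n:\ c_1\lambda\leq|y'|\leq c_2\lambda\}.
\end{equation}
For a small constant $c_*$, define $T$ by
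\begin{equation}\label{defT}
\big(\eps^qT^d\lambda^{-2\gamma}\big)^p=c_*\eps,\qquad\text{that is,}\qquad(\eps T^\Gamma)^{P-1}=c_*\lambda^{2\gamma p}.
\end{equation}
Suppose that $T(\eps)>T$. The set $\mathcal R=\{T/2\leq\tau\leq T,\ y\in\Omega\}$ lies in a thin region
\[
D=\{\tau\leq T,\ \sigma\leq C\lambda^{-2}T\},
\]
which contains the backward cones of its points. In $D$ we have $\tau^d(\sigma/\tau)^\gamma\leq CT^d\lambda^{-2\gamma}$.

As long as \eqref{boot} holds in $D$, \eqref{linb} and the spare factor in Lemma \ref{Lwave} show that $v$ has size $C\eps^qT^d\lambda^{-2\gamma}+C_\lambda\eps^q$ there. For $\eps\leq\eps_0(\lambda)$, Proposition \ref{PKG} and continuity in time therefore give
\[
|u-u^\lin|\leq Cc_*\eps\min\{1,\omega\}\quad\text{in all of }D.
\]
The set $\mathcal R$ has space-time volume $\approx T^4\lambda^{-2}$, and $\omega\approx T^{-3/2}\lambda^{2\bar\mu}$ on it. By \eqref{asym}, $|u^\lin|\geq c\eps\omega$ on a fixed proportion of $\mathcal R$ when $\eps$ is small. We now fix $c_*$ small, independently of $\lambda$, and obtain
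\[
\iint_{\mathcal R}|u|^q\dd x\dd t\geq c\,\eps^qT^{4-3q/2}\lambda^{-\gamma}=c\,(\eps T^\Gamma)^q\lambda^{-\gamma}T^{2-\kappa}\geq c\,\lambda^\gamma T^{2-\kappa}.
\]
The last step uses \eqref{defT}. For large $\lambda$ and small $\eps$ we have $T/5\leq t\leq4T/5$ on $\mathcal R$. So Lemma \ref{Ltest} gives $\lambda^\gamma\leq C$, which is false for large $\lambda$. Hence $T(\eps)\leq T=C_\lambda\eps^{-1/\Gamma}$. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

We use energy estimates on hyperboloids, as in \cite{Kla,Hor,LM}, and write the wave equation on $\HH^n$ as in \cite{Tat}. Fix
\[
\tfrac32<\theta'<\theta<\min\{2,q+\tfrac12\},\qquad\text{with }\theta<p-\tfrac12\text{ if }p>2 .
\]

\subsection{Estimates on hyperboloids}

Kateb's theorem \cite{Kateb} gives, for $\ell>1$, $0<\theta<\ell+\frac12$, real $w$ on $\R^n$ and $G(w)=|w|^\ell$,
\begin{equation}\label{comp}
\|G(w)\|_{H^\theta}\lesssim\|w\|_{L^\infty}^{\ell-1}\|w\|_{H^\theta}.
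\end{equation}
If in addition $\frac32<\theta<2$, then \eqref{comp} also holds for $G(w)=|w|^{\ell-1}w$. By Plancherel's theorem it suffices to see this in one variable. There $G(w)'=g\operatorname{sgn}w$, with $g=(|w|^\ell)'$. The factor $\operatorname{sgn}w$ increases the squared Gagliardo seminorm of order $\theta-1$ by at most $C\int|g|^2\operatorname{dist}(x,\{w=0\})^{2-2\theta}\dd x$. Since $g$ vanishes where $w$ does and $\theta-1>\frac12$, Hardy's inequality on each component of $\{w\neq0\}$ bounds this by $C\|g\|_{H^{\theta-1}}^2$.

Let $\{\chi_i\}$ be a uniform partition of unity on $\HH^n$ at unit scale. Define $\|w\|_{X_a}$ as the $\ell^a$ norm of the sequence $\|\chi_iw\|_{H^{\theta'}}$. Sobolev norms on $\HH^n$ can be localized \cite[Chapter 7]{Tri}. So \eqref{comp} holds on $\HH^n$, and for $a\geq2$ we have
\[
H^{\theta'}=X_2\subset X_a\subset L^\infty,\qquad \||w|^q\|_{X_a}\lesssim\|w\|_{X_{aq}}^q,\qquad \||w|^p\|_{X_{aq}}\lesssim\|w\|_{X_a}^p .
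\]

Put $s=\log\rho$, $\phi=\rho^{n/2}u$, $f=\rho^{n/2}|v|^p$ and $L=-\Delta_{\HH^n}-k^2\geq0$. The system becomes
\begin{equation}\label{hyp}
\phi_{\rho\rho}+\phi+\rho^{-2}(L+\tfrac14)\phi=f,\qquad(\partial_s^2+L)(\rho^kv)=\rho^{k+2}|u|^q .
\end{equation}
Each hyperboloid meets the support in a compact set. By \eqref{comp} and the standard local theory, for small $\eps$ the solution reaches the hyperboloid $\rho_0=\e^{s_0}=\max\{1,2R\}$. There the data of $v$ are $O(\eps)$ and those of $u-u^\lin$ are $O(\eps^p)$ in $H^{\theta+1}\times H^\theta$. The solution continues in $\rho$ with this regularity as long as it stays bounded. If it exists for $\rho\leq\rho_1$, then $T(\eps)\geq\rho_1-2R$.

Set
\[
\alpha=\frac n{2p}\leq k,\qquad a=\frac{2k}\alpha\geq2,\qquad d=\alpha+2-\frac{nq}2,
\]
so that again $pd=(P-1)\Gamma$. With $\mathbf v=(v,\nabla_yv,v_s)$, define
\[
Y(s)=\sup_{s'\leq s}\|\phi(s')\|_{H^\theta},\qquad Z(s)=\rho^\alpha\|\mathbf v\|_{H^\theta},\qquad M(s)=\rho^\alpha\|\mathbf v\|_{X_a}\lesssim Z(s).
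\]

\begin{lemma}
Let $\Psi(s)=(1+s)\e^{-(k-\alpha)s}$ and $\delta=1-\theta'/\theta$. Then
\begin{align}
Z(s)&\leq C_0\eps\Psi(s)+C\int_{s_0}^s\Psi(s-s')\rho'^d\|\phi\|_{L^\infty}^{q-1}Y\dd s',\label{Z}\\
M(s)&\leq C_0\eps(1+s)+C\int_{s_0}^s(1+s-s')\rho'^d\|\phi\|_{X_{aq}}^q\dd s',\label{M}\\
Y(s)&\leq C_0\eps+C\int_{s_0}^sM^{p-1}Z\dd s',\label{Y}\\
\|\phi-\phi^\lin-f\|_{H^{\theta'}}&\leq C_0\eps^p+C\int_{s_0}^s\rho'^{-\delta}M^{p-1}\big(Z+\rho'^d\|\phi\|_{L^\infty}^{q-1}Y\big)\dd s' .\label{NF}
\end{align}
Only $C_0$ depends on the data. Inequality \eqref{Z} also holds with $\theta'$ in place of $\theta$.
\end{lemma}

\begin{proof}
Consider the map $g\mapsto\e^{-ks}(w,\nabla w,w_s)$, where $w=L^{-1/2}\sin(sL^{1/2})g$. By the spectral theorem its norm on $H^\theta$ and on $X_2$ is $O((1+s)\e^{-ks})$. A ball of radius $s+O(1)$ meets $O(\e^{2ks})$ of the supports of the $\chi_i$. So, by finite propagation speed, its norm on $X_\infty$ is $O(1+s)$. By interpolation, its norm on $X_a$ is $O((1+s)\e^{-\alpha s})$. Duhamel's formula and \eqref{comp} now give \eqref{Z} and \eqref{M}.

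For the first equation in \eqref{hyp}, let $\mathcal E^2=\|\phi_\rho\|^2+\|\phi\|^2+\rho^{-2}\|(L+\frac14)^{1/2}\phi\|^2$, in any Sobolev norm defined by $L$. Then $(\mathcal E^2)'\leq2\langle\phi_\rho,f\rangle$. Integrating directly, or by parts, we get
\begin{equation}\label{en}
\mathcal E\leq\mathcal E(\rho_0)+\int\|f\|\dd\rho,\qquad \mathcal E\lesssim\mathcal E(\rho_0)+\|f(\rho_0)\|+\int\|f_s\|\dd s .
\end{equation}
By \eqref{comp} and the tame product estimate, $\|f\|_{H^\theta}+\|f_s\|_{H^\theta}\lesssim M^{p-1}Z$. This proves \eqref{Y}.

For \eqref{NF}, split $f=\sum f_j$ by a smooth partition of unity in $s$, with $f_j$ supported in $|s-j|\leq1$. The data and the pieces that meet $s=s_0$ contribute $O(\eps^p)$. For any other piece, let $\phi_j$ be the solution with source $f_j$ and zero data. Let $B_j$ be the integral of $M^{p-1}(Z+\rho'^d\|\phi\|_{L^\infty}^{q-1}Y)$ over $\{|s'-j|\leq1,\ s'\leq s\}$. The second bound in \eqref{en} gives $\|\phi_j-f_j\|_{H^\theta}\lesssim B_j$.

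On the other hand, $\phi_j-f_j$ solves the same equation with source $-\partial_\rho^2f_j-\rho^{-2}(L+\frac14)f_j$. Since $p\geq2$ and $v_{ss}$ is given by \eqref{hyp}, this source has $L^2$ norm at most $C\rho^{-2}M^{p-1}(Z+\rho^d\|\phi\|_{L^\infty}^{q-1}Y)$. The first bound in \eqref{en} gives $\|\phi_j-f_j\|_{L^2}\lesssim\e^{-j}B_j$. Interpolating and summing over $j$ proves \eqref{NF}.
\end{proof}

\subsection{Supercritical and critical cases}

Let $d<0$ and fix $0<\gamma<|d|/q$. As long as $Y\leq2C_0\eps\rho^\gamma$, \eqref{Z} gives $Z\lesssim\eps(1+s)$. Then \eqref{Y} gives $Y\leq C_0\eps+O(\eps^p(1+s)^{p+1})$. This improves the assumption for small $\eps$, so the solution is global.

Let $d=0$ and $(n,p)\neq(2,2)$. Then $\alpha<k$, so $\Psi$ is integrable. As long as $\|\phi-\phi^\lin\|_{H^{\theta'}}\leq\eps$, inequality \eqref{Z} at level $\theta'$ gives $M\lesssim\rho^\alpha\|\mathbf v\|_{H^{\theta'}}\lesssim\eps$. In particular $\|f\|_{H^{\theta'}}\lesssim\eps^p$. At level $\theta$ it gives $Z\lesssim\eps+\eps^{q-1}Y$. By \eqref{Y} and Gronwall's inequality, $Y+Z\lesssim\eps\rho^{\delta/2}$ for small $\eps$. Now \eqref{NF} yields $\|\phi-\phi^\lin\|_{H^{\theta'}}\lesssim\eps^p$, which closes the argument. This proves (i).

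\subsection{Subcritical case}

Let $d>0$. As long as $Y\leq2C_0\eps$, we have $Z\lesssim\eps(1+s)+\eps^q\rho^d$, and hence
\[
Y\leq C_0\eps+O\big(\eps^p(1+s)^{p+1}+\eps^P\rho^{pd}\big).
\]
This improves the assumption for $\rho\leq c\eps^{-1/\Gamma}$, which proves the lower bound.

For the upper bound take $R=1/\lambda$, and normalize $\hat u_1(y')=\lambda^{-\alpha/q}\hat\psi(y'/\lambda)$. The function $\hat\psi(y'/\lambda)\e^{-2iy_0/\lambda}$ and its covariant derivatives are $O((1+y_0/\lambda)^{-l})$ for every $l$, uniformly in $\lambda$. The set $\{y_0\leq\lambda\}$ has volume $\approx\lambda^{2k}=\lambda^{a\alpha}$. So \eqref{asym} gives
\[
\|\phi^\lin\|_{X_{aq}}\leq C\eps+C_\lambda\eps/\rho .
\]
Define $\rho_1$ by $(\eps^q\rho_1^d)^p=c_*\eps$, with $c_*$ small and independent of $\lambda$. As long as $\rho\leq\rho_1$ and $\|\phi-\phi^\lin\|_{X_{aq}}\leq\eps$, inequalities \eqref{M} and \eqref{Z} give, for $\eps\leq\eps_0(\lambda)$,
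\[
M\leq C_\lambda\eps(1+s)+C\eps^q\rho^d\leq C(c_*\eps)^{1/p},\qquad Z\leq C_\lambda\big(\eps(1+s)+\eps^{q-1}\rho^dY\big).
\]
In particular $\int M^{p-1}\eps^{q-1}\rho^d\dd s\leq C$. By \eqref{Y} and Gronwall's inequality, $Y\leq C_\lambda\eps$. Because of the factor $\rho'^{-\delta}$, the right side of \eqref{NF} is then $o(\eps)$ as $\eps\to0$. Also $\|f\|_{X_{aq}}\leq CM^p\leq Cc_*\eps$. By continuity,
\[
\|\phi-\phi^\lin\|_{X_{aq}}\leq Cc_*\eps\quad\text{for all }\rho_0\leq\rho\leq\rho_1 .
\]

With $\Omega$ as in \eqref{Om}, H\"older's inequality gives $\int_\Omega|\phi-\phi^\lin|^q\dd y\leq C(c_*\eps)^q\lambda^{2k-\alpha}$. By \eqref{asym}, the average of $\int_\Omega|\phi^\lin|^q\dd y$ over $\rho_1/2\leq\rho\leq\rho_1$ is at least $c\eps^q\lambda^{2k-\alpha}$. Fix $c_*$ small and let $\mathcal R=\{\rho_1/2\leq\rho\leq\rho_1,\ y\in\Omega\}$. Since $\eps\rho_1^\Gamma\approx1$, we obtain
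\[
\iint_{\mathcal R}|u|^q\dd x\dd t\geq c\,\eps^q\rho_1^{n+1-nq/2}\lambda^{2k-\alpha}\geq c\,\lambda^{\kappa-\alpha}(\lambda\rho_1)^{n-1-\kappa}.
\]
The set $\mathcal R$ lies in a slab $\{S\leq t\leq4S\}$ with $S\approx\lambda\rho_1$, and $\kappa-\alpha=\Gamma/p>0$. For large $\lambda$, Lemma \ref{Ltest} therefore forces $T(\eps)\leq5S\leq C_\lambda\eps^{-1/\Gamma}$. \qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Blow-up was shown in the proof of Theorem \ref{T1}(ii). Let $P>1+\sqrt2$ and $R\geq1$. Choose $\alpha\in(1,\sqrt2)$ with $P_0:=1+2/\alpha\leq P$. Define $\Theta$ as in Section \ref{S4}, with $\gamma$ so small that $\nu P_0<1$.

Since $b,m>0$, the total variation of \eqref{fund} decays exponentially in $t$, and so does $u^\lin$. On the part of the backward cone of $(t,x)$ inside the support, $\Theta(t',x')\lesssim(1+t-t')^C\Theta(t,x)$. Hence $|v|\leq M\Theta$ implies $|u|\lesssim(\eps+M^p)\Theta^p$.

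The wave kernel is positive and $\Theta^P\leq\Theta^{P_0}$. The proof of Lemma \ref{Lwave} does not use the restriction on $\beta$, and it applies to the radial majorant $\Theta^{P_0}$. It gives $|v|\lesssim(\eps+(\eps+M^p)^q)\Theta$. A continuity argument with $M=C\eps$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We use an exponential test function, as in \cite{LT,Ch1}. The new point is to bound only a time average of $|\partial_tu|$ from below, so that no sign is needed.

Write $\langle w\rangle(t)=\int w\,\e^{x_1-t}\dd x$. Put $z=\langle u_t\rangle$, $f=\langle|v_t|^p\rangle$ and $g=\langle|u_t|^q\rangle$. Since $\int_{B_{R+t}}\e^{x_1-t}\dd x\lesssim(1+t)^k$, H\"older's inequality gives
\begin{equation}\label{hold}
|\langle v_t\rangle|^p\lesssim(1+t)^{k(p-1)}f,\qquad|z|^q\lesssim(1+t)^{k(q-1)}g .
\end{equation}
The wave equation gives $\langle v_t+v\rangle'=g$ and $\langle v_t-v\rangle'=-2\langle v_t-v\rangle+g$. By the assumptions on $v_0$ and $v_1$,
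\[
2\langle v_t\rangle\geq H(t):=c\eps+\int_0^tg\dd s .
\]
The first equation gives
\begin{equation}\label{zeq}
f=z'+(1+b)z+(m^2-1)\langle u\rangle,\qquad\langle u\rangle=\langle u\rangle(0)\,\e^{-t}+\int_0^t\e^{s-t}z\dd s .
\end{equation}

Extend $z$ and $g$ by zero to $t<0$. Put $\tilde w(t)=\int w(t+s)\varphi(s)\dd s$, where $\varphi=\eta^l$, $0\leq\eta\in C_0^\infty(0,1)$, $\int\varphi=1$ and $(l-1)q\geq l$. Let $\zeta=(\widetilde{|z|^q})^{1/q}$. For $0\leq t<T-1$, integration by parts and H\"older's inequality give $|\widetilde{z'}|+|\tilde z|\lesssim\zeta$. By \eqref{hold} and \eqref{zeq},
\[
(2+t)^{-k(p-1)}\tilde H^p\lesssim\tilde f\lesssim\eps\e^{-t}+\zeta(t)+\int_{-1}^t\e^{s-t}\zeta(s)\dd s .
\]
Raising this to the power $q$ and using \eqref{hold} again, we get
\[
(2+t)^{-k(P-1)}\tilde H^P\lesssim\eps^q\e^{-t}+\tilde g(t)+\int_{-1}^t\e^{s-t}\tilde g(s)\dd s .
\]
Since $\tilde H(t)=c\eps+\int_{-1}^t\tilde g$, integration in $t$ yields, for $\eps\leq1$ and some $c'>0$,
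\[
\tilde H(t)\geq G(t):=c'\eps+c'\int_0^t(2+s)^{-k(P-1)}\tilde H^P\dd s .
\]
Thus $G'\geq c'(2+t)^{-k(P-1)}G^P$, and therefore $\eps^{P-1}\int_0^{T-1}(2+s)^{-k(P-1)}\dd s\leq C$. Both bounds follow, because $1-k(P-1)=(P-1)\Gamma_0$.
\end{proof}

\end{document}
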